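\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\forces}{\Vdash}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Lstd}{\mathcal{L}_{\mathrm{std}}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Diag}{Diag}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Indestructibility of Vop\v{e}nka's Principle]
{A short proof of the indestructibility of Vop\v{e}nka's Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brooke-Taylor proved that Vop\v{e}nka cardinals and Vop\v{e}nka's Principle
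survive all reverse Easton iterations of increasingly directed-closed
forcings. We give a short proof of both results. It applies the principle in
the ground model to a list of conditions and names, and builds a master
condition directly from the definition of the iteration. It uses no extendible
cardinals and lifts no embeddings.
\end{abstract}

\maketitle

\section{Introduction}

Vop\v{e}nka's Principle says that in any proper class of structures of one
type, some member embeds elementarily into another. It has a place high in the
large cardinal hierarchy~\cite{SRK}, and consequences in category
theory~\cite{AR} and homotopy theory~\cite{CSS}, so one would like to know what
it is consistent with. The main tool for this is a theorem of
Brooke-Taylor~\cite{BT}: the principle, and likewise any Vop\v{e}nka cardinal,
is preserved by reverse Easton iterations of increasingly directed-closed
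forcings. Unlike Laver's theorem on supercompact cardinals~\cite{Lav}, this
requires no preparation of the ground model.

The proof in~\cite{BT}, surveyed in~\cite{BT2}, first finds stationarily many
Mahlo cardinals at which the iteration factors well, and uses them to put the
name for a class of structures into a local normal form. It then takes a
cardinal that is extendible relative to this name, and shows that master
conditions for lifting one of its embeddings are dense in a tail of the
iteration. Bagaria and Poveda~\cite{BP} gave another proof, through a
preservation theorem for $C^{(n)}$-extendible cardinals. Theirs also tracks the
complexity of the classes involved, which we do not attempt. Recently de Groot
and Wo{\l}oszyn~\cite{GW}, and more briefly Karagila~\cite{Kar}, have treated
set-sized symmetric extensions. There the embedding can be chosen to fix the
whole forcing, so master conditions do not arise.

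We shall prove Brooke-Taylor's theorem in full, with much less machinery. Two
observations account for the saving. First, we can list conditions and names
\emph{before} choosing an embedding. One application of Vop\v{e}nka's Principle
then gives an embedding that sends one entry of the list to a later one, and we
need only make these two entries compatible. Second, an elementary diagram
contains each statement or its negation, so a map that sends one diagram
\emph{into} another is already elementary. Hence nothing has to be lifted. The
result is a single statement, Proposition~\ref{match}, which yields in turn the
chain condition, the preservation of inaccessibility, and the preservation of
the Vop\v{e}nka property. For Vop\v{e}nka cardinals we use nothing about
iterations beyond their definition. The one substantial result that we quote is
Kunen's inconsistency theorem, which also underlies the characterisation by
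extendible cardinals used in~\cite{BT}.

The individual ingredients have earlier sources. Lemma~\ref{ground} is a form
of the classical argument that the Vop\v{e}nka filter is normal and contains
the clubs; see Kanamori~\cite[Section~24]{Kan}. Master conditions are due to
Silver. The calculation of supports in Lemma~\ref{master} is the one made
in~\cite{BT}, and the induction there is modelled on the usual proof that
iterations are directed-closed~\cite{Bau,Cum}. Applying the principle directly
to ground model structures that carry names is the method used for small
forcing in~\cite{BT}. It is also the method of~\cite{GW}, where, as here,
structures are told apart by their ranks and global choice is avoided by
keeping all witnesses of least rank.

We treat Vop\v{e}nka cardinals first. The argument carries over to definable
classes, as we check in Section~\ref{definable}.

\section{Definitions}

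We work in ZFC. As in~\cite{BT}, structures are taken in the language $\Lstd$,
which consists of a binary and a unary relation symbol.

\begin{defn}
Call a collection of $\Lstd$-structures \emph{discrete} if none of its members
embeds elementarily into a different member. An inaccessible cardinal $\ka$ is
a \emph{Vop\v{e}nka cardinal} if no subset of $V_\ka$ of size $\ka$ is a
discrete collection. \emph{Vop\v{e}nka's Principle} is the schema saying that
no proper class, definable with parameters, is a discrete collection.
\end{defn}

We identify formulas with natural numbers. If the domain of $\calM$ is an
ordinal $\ga$, its \emph{elementary diagram} is
\[
\Diag(\calM)=\{\langle\varphi,\bar a\rangle : \calM\vDash\varphi(\bar a)\}
\subseteq\omega\times\ga^{<\omega}.
\]

A partial order is \emph{$\ga$-directed-closed} if each of its directed subsets
of size less than $\ga$ has a lower bound. We present the \emph{reverse Easton
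iteration} of forcings $\dot Q_\xi$ as follows. A condition in $P_\de$ is a
function $r$ such that
\begin{itemize}
\item $\dom(r)\subseteq\de$, and $\dom(r)\cap\iota$ is bounded in $\iota$ for
every inaccessible $\iota$;
\item for $\xi\in\dom(r)$, the value $r(\xi)$ is a $P_\xi$-name for an element
of $\dot Q_\xi$.
\end{itemize}
As usual, $r(\xi)$ ranges over a set of names representing all such names up to
forced equality, for instance those of least rank in their equivalence classes.
We put $s\leq r$ if $\dom(r)\subseteq\dom(s)$ and
$s\restr\xi\forces s(\xi)\leq r(\xi)$ for all $\xi\in\dom(r)$. Thus
$P_\xi\subseteq P_\de$ for $\xi\leq\de$. Given a generic $G$, we write
$G_\xi=G\cap P_\xi$.

All the sets that we need to name will be subsets of the ground model.

\begin{defn}
A \emph{flat name} for a forcing $P$ is a set $T$ of pairs $\langle x,r\rangle$
with $r\in P$. Its value under a generic $G$ is
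\[
T_G=\{x : \langle x,r\rangle\in T\text{ for some }r\in G\}.
\]
\end{defn}

\section{Embeddings in the ground model}

Recall that if $\theta$ is a limit ordinal and $j:V_\theta\to V_{\theta'}$ is
elementary with critical point $\al$, then $\al$ is measurable, hence
inaccessible, and $j$ is the identity on $V_\al$. We also need the following.

\begin{thm}[Kunen~\cite{Kun}; see {\cite[Corollary~23.14]{Kan}}]\label{kunen}
For every ordinal $\rho$, the only elementary embedding of $V_{\rho+2}$ into
itself is the identity.
\end{thm}

The next lemma is our only use of the Vop\v{e}nka property.

\begin{lemma}\label{ground}
Let $\ka$ be a Vop\v{e}nka cardinal and let $F:\ka\to V_\ka$. There are limit
ordinals $\theta,\theta'<\ka$ and an elementary embedding
$j:V_\theta\to V_{\theta'}$ with a critical point $\al$ such that, writing
$\be=j(\al)$,
\begin{enumerate}
\item $F(\al)\in V_\theta$ and $j(F(\al))=F(\be)$;
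\item $F(\zeta)\in V_\al$ for all $\zeta<\al$, and $F(\al)\in V_\be$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi<\ka$ let $f_\xi=F\restr(\xi+1)$, and let $\theta_\xi$ be the least
limit ordinal with $f_\xi\in V_{\theta_\xi}$. As $\ka$ is Vop\v{e}nka, there
are $\xi\neq\xi'$ and an elementary embedding
\[
j:\langle V_{\theta_\xi},\in,\{f_\xi\}\rangle\to
\langle V_{\theta_{\xi'}},\in,\{f_{\xi'}\}\rangle.
\]
Then $j(f_\xi)=f_{\xi'}$. So $j(\xi)=\xi'$, whence $j$ has a critical point
$\al\leq\xi$, and $j(F(\zeta))=F(j(\zeta))$ for all $\zeta\leq\xi$. This
gives~(1).

If $\zeta<\al$, then $j$ fixes $F(\zeta)$ and therefore its rank $\rho$. So $j$
restricts to an elementary embedding of $V_{\rho+2}$ into itself, and
Theorem~\ref{kunen} gives $\rho<\al$. Thus $f_\xi$ maps $\al$ into $V_\al$. By
elementarity $f_{\xi'}$ maps $\be$ into $V_\be$, and in particular
$F(\al)\in V_\be$.
\end{proof}

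\section{Reverse Easton iterations}\label{iterations}

Here is the theorem for Vop\v{e}nka cardinals.

\begin{thm}[Brooke-Taylor~\cite{BT}]\label{main}
Let $\ka$ be a Vop\v{e}nka cardinal, and let $P=P_\ka$ be the reverse Easton
iteration of forcings $\langle\dot Q_\xi:\xi<\ka\rangle$, each of size less
than $\ka$. Assume that for each $\ga<\ka$, all sufficiently large $\xi<\ka$
satisfy
\[
\forces_{P_\xi}\dot Q_\xi\text{ is $\ga$-directed-closed}.
\]
Then $\ka$ is a Vop\v{e}nka cardinal in every $P$-generic extension.
\end{thm}

Fix such an iteration for the rest of the section. Since $\ka$ is inaccessible,
we may replace the iterands by isomorphic copies so that $P_\xi\in V_\ka$ for
all $\xi<\ka$. Then $P=\bigcup_{\xi<\ka}P_\xi\subseteq V_\ka$. We regard each
$P_\xi$ as equipped with its ordering.

\begin{lemma}\label{master}
Let $j:V_\theta\to V_{\theta'}$ be elementary, with $\theta$ a limit ordinal
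and $\crit(j)=\al<\de<\be=j(\al)$. Suppose that
\begin{enumerate}
\item[(a)] $P_\xi\in V_\al$ for all $\xi<\al$;
\item[(b)] $P_\de\in V_\theta\cap V_\be$, and $j(P_\de)=P_{\de'}$ for some
$\de'<\ka$;
\item[(c)] $\dot Q_\xi$ is forced to be $|P_\de|^+$-directed-closed for all
$\xi\geq\be$.
\end{enumerate}
Then for every $q\in P_\de$, some common extension of $q$ and $j(q)$ forces
that $j``G_\de\subseteq G$.
\end{lemma}

\begin{proof}
If $r\in P_\de$, then $\dom(r)\cap\al$ is bounded in the inaccessible $\al$, so
$r\restr\al\in V_\al$ by~(a). Hence
\begin{equation}\label{low}
j(r)\restr\be=j(r\restr\al)=r\restr\al.
\end{equation}
We define a condition $m$ to take care of the remaining coordinates. Let
\[
\dom(m)=\bigcup_{r\in P_\de}\dom(j(r))\smallsetminus\be.
\]
This subset of $\de'$ is a legitimate domain, since every inaccessible above
$\be$ is a regular cardinal greater than $|P_\de|$. For $\xi\in\dom(m)$, let
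$m(\xi)$ be a $P_\xi$-name for a lower bound in $Q_\xi$ of
\[
X_\xi=\{j(t)(\xi)_{G_\xi} : t\in G_\de\text{ and }\xi\in\dom(j(t))\}
\]
if there is one, and for the trivial condition otherwise. We show by induction
on $\xi\geq\be$ that
\begin{equation}\tag{$*_\xi$}
\text{if $r\in P_\de$, and $s\in P_\xi$ extends $r$ and $m\restr\xi$, then
$s\leq j(r)\restr\xi$.}
\end{equation}

For $\xi=\be$ this follows from~\eqref{low}, and at limits it follows from the
definition of the ordering. Assume $(*_\xi)$, and let $s\in P_{\xi+1}$ extend
$r$ and $m\restr(\xi+1)$. Then $s\restr\xi\leq j(r)\restr\xi$, so we are done
unless $\xi\in\dom(j(r))$. In that case $\xi\in\dom(m)\subseteq\dom(s)$.
Consider any generic $G_\xi$ containing $s\restr\xi$. It contains $m\restr\xi$,
so by $(*_\xi)$ it contains $j(t)\restr\xi$ for every $t\in G_\de$. Therefore,
if $t\leq t'$ in $G_\de$ and $\xi\in\dom(j(t'))$, the relation $j(t)\leq j(t')$
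gives $\xi\in\dom(j(t))$ and $j(t)(\xi)_{G_\xi}\leq j(t')(\xi)_{G_\xi}$. As
$G_\de$ is directed, so is $X_\xi$, and by~(c) it has a lower bound. Since
$r\in G_\de$, we get
\[
s(\xi)_{G_\xi}\leq m(\xi)_{G_\xi}\leq j(r)(\xi)_{G_\xi}.
\]
So $s\restr\xi\forces s(\xi)\leq j(r)(\xi)$, which proves $(*_{\xi+1})$.

Taking $\xi$ large, we see that for each $r\in P_\de$, every common extension
of $r$ and $m$ extends $j(r)$. The domains of $q$ and $m$ lie on opposite sides
of $\be$, so $q\cup m$ is a condition extending both. It therefore extends
$j(q)$ and forces $j``G_\de\subseteq G$.
\end{proof}

Together the two lemmas give the statement from which everything will follow.

\begin{prop}\label{match}
Let $\la<\ka$, and let $W\subseteq V_\ka$ consist of triples
$\langle\rho,q,T\rangle$ in which $\rho$ is an ordinal, $q\in P$, and $T$ is a
flat name. Suppose that the ordinals $\rho$ occurring are unbounded in $\ka$.
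Then there are triples $\langle\rho,q,T\rangle$ and $\langle\rho',q',T'\rangle$
in $W$ with $\rho<\rho'$, an elementary embedding $j:V_\theta\to V_{\theta'}$
with $T\in V_\theta$ and $\crit(j)>\la$, and a condition $s\leq q,q'$ such that
\[
s\forces j``T_G\subseteq T'_G.
\]
\end{prop}

\begin{proof}
For $\xi<\ka$, let $\de_\xi$ be least such that $V_{\de_\xi}$ contains a triple
from $W$ whose first entry is at least $\xi$. Note that $\de_\xi>\xi$. Let
$\eta_\xi$ be the least stage from which all iterands are forced to be
$|P_{\de_\xi}|^+$-directed-closed. Apply Lemma~\ref{ground} to
\[
F(\xi)=\langle\la,\ \de_\xi,\ \eta_\xi,\ P_{\de_\xi},\ W\cap V_{\de_\xi}\rangle
\]
to get $j$, $\al$ and $\be$, and put $\de=\de_\al$. Clause~(2) of that lemma
gives $\la<\al$ and $P_\xi\in V_\al$ for $\xi<\al$, and also $\de,\eta_\al<\be$
and $P_\de\in V_\be$. Clause~(1) gives $j(P_\de)=P_{\de_\be}$ and
$j(W\cap V_\de)\subseteq W$. In particular, Lemma~\ref{master} applies.

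Choose $\langle\rho,q,T\rangle\in W\cap V_\de$ with $\rho\geq\al$, and let
$\langle\rho',q',T'\rangle\in W$ be its image under $j$. Then
$\rho<\be\leq\rho'$. The condition $q$ and the conditions occurring in $T$ lie
in $P\cap V_\de\subseteq P_\de$. By Lemma~\ref{master}, some $s\leq q,q'$
forces $j``G_\de\subseteq G$. If $s\in G$ and $\langle x,r\rangle\in T$ with
$r\in G$, then $\langle j(x),j(r)\rangle\in T'$ and $j(r)\in G$, so
$j(x)\in T'_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply Proposition~\ref{match} three times. The parameter $\la$ matters only
in the second application.

\emph{$\ka$ remains regular.} Given conditions $q_\rho$ for $\rho<\ka$, the
proposition for the triples $\langle\rho,q_\rho,\emptyset\rangle$ shows that
two of them are compatible. So $P$ is $\ka$-cc and $\ka$ remains regular.
Moreover, any name for a subset of a ground model set $X\in V_\ka$ is
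equivalent to a flat name in $V_\ka$: use one antichain for each element
of~$X$.

\emph{$\ka$ remains a strong limit.} Suppose that $\la<\ka$ and that $p$ forces
$\langle\dot f_\rho:\rho<\ka\rangle$ to be a sequence of distinct functions
from $\la$ to $2$. Choose flat names $T_\rho\in V_\ka$ that $p$ forces to name
the $\dot f_\rho$, and apply the proposition to the triples
$\langle\rho,p,T_\rho\rangle$. Since $j$ fixes $\la\times2$ pointwise, some
$s\leq p$ forces $\dot f_\rho\subseteq\dot f_{\rho'}$, and hence
$\dot f_\rho=\dot f_{\rho'}$, for some $\rho<\rho'$. This is a contradiction.

\emph{$\ka$ remains Vop\v{e}nka.} Suppose that $p$ forces $\dot A$ to be a
discrete subset of $V_\ka^{V[G]}$ of size $\ka$. Let $W$ be the set of triples
$\langle\rho,q,T\rangle\in V_\ka$ such that $T$ is a flat name, $q\leq p$, and
$q$ forces
\begin{quote}
$T_G$ is the elementary diagram of a structure that has an ordinal as its
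domain and is isomorphic to a member of $\dot A$ of rank $\rho$.
\end{quote}
The ordinals $\rho$ that occur are unbounded in $\ka$. Indeed, let $G$ be a
generic containing $p$. As $\ka$ is inaccessible in $V[G]$, the ranks of the
members of $\dot A_G$ are unbounded in $\ka$, and each member has a copy whose
domain is some $\ga<\ka$. The diagram of this copy is a subset of
$\omega\times\ga^{<\omega}$, so it has a flat name $T\in V_\ka$, and some
$q\leq p$ in $G$ forces the statement above.

Now take the two triples, the embedding $j$ and the condition $s$ given by the
proposition, and let $G$ be a generic containing $s$. Then $T_G=\Diag(\calM)$
and $T'_G=\Diag(\calN)$, where $\calM$ and $\calN$ are copies of members of
$\dot A_G$ of ranks $\rho$ and $\rho'$. The inclusion $j``T_G\subseteq T'_G$
says that for all formulas $\varphi$,
\[
\calM\vDash\varphi(a_1,\dots,a_n)\quad\text{implies}\quad
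\calN\vDash\varphi(j(a_1),\dots,j(a_n)).
\]
The formula $x=x$ shows that $j$ maps the domain of $\calM$ into that of
$\calN$, and considering $\neg\varphi$ shows that the implication reverses. So
$j$ restricts to an elementary embedding of $\calM$ into $\calN$. The two
members of $\dot A_G$ are distinct, since $\rho\neq\rho'$. Thus $\dot A_G$ is
not discrete, although $p\in G$, which is a contradiction.
\end{proof}

Preservation under a forcing of size less than $\ka$ is the special case in
which only $\dot Q_0$ is non-trivial.

\section{Definable Vop\v{e}nka's Principle}\label{definable}

Now let $P=\bigcup_{\xi\in\Ord}P_\xi$ be a definable reverse Easton iteration
of set forcings, and assume that for every $\ga$, all sufficiently late
iterands are forced to be $\ga$-directed-closed. Like~\cite{BT}, we use the
standard fact that such a class forcing preserves ZFC and satisfies the forcing
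theorem: for each formula the forcing relation is definable, and whatever holds
in $V[G]$ is forced by a condition in $G$. See Friedman~\cite{Fri}, or
Reitz~\cite[Lemma~117 and the discussion of progressively closed
iterations]{Rei}. This fact involves no large cardinals.

\begin{thm}[Brooke-Taylor~\cite{BT}]\label{class}
If Vop\v{e}nka's Principle holds in $V$, and $P$ is as above, then
Vop\v{e}nka's Principle holds in every $P$-generic extension of $V$.
\end{thm}

\begin{proof}
Read $\Ord$ for $\ka$ and $V$ for $V_\ka$ in Lemmas~\ref{ground}
and~\ref{master} and Proposition~\ref{match}, and take $F$ and $W$ to be
definable classes. The proofs are unchanged. The structures in
Lemma~\ref{ground} are defined outright from $F$, and the function $F$ in
Proposition~\ref{match} is defined outright from $W$, $\la$ and the iteration.
The only choices made are of one triple and of the set-many names $m(\xi)$, so
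global choice is not needed.

Suppose that $p$ forces a formula $\psi(x,\dot z)$ to define a discrete proper
class. Define $W$ as in the last part of the proof of Theorem~\ref{main}, with
this class in place of $\dot A$. By the forcing theorem, $W$ is a definable
class of $V$. If $G$ is a generic containing $p$, the class defined in $V[G]$
has members of arbitrarily large rank, and each has a copy whose domain is an
ordinal $\ga$. The diagram of this copy has a name $\tau$. Being a set, $\tau$
is a $P_\de$-name for some $\de$, and so the diagram has the flat name
\[
\{\langle x,r\rangle\in(\omega\times\ga^{<\omega})\times P_\de :
r\forces_{P_\de}\check x\in\tau\}.
\]
Hence the first entries of the triples in $W$ are unbounded in $\Ord$.
Proposition~\ref{match} applies, and the final paragraph of the proof of
Theorem~\ref{main} gives a contradiction.
\end{proof}

\end{document}
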